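\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ch}{\mathrm{ch}}

\title{The least degree of a regular surface through a general canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine the growth exponent of the least degree of a regular surface that contains a very general canonical curve of genus $g$ and is not singular along it. Among rational surfaces, and among all regular surfaces not of general type, this degree has order exactly $g^2$. Among surfaces of general type it is $g^{1+o(1)}$.
\end{abstract}

\section*{Introduction}

Let $C\subseteq\PP^{g-1}$ be a very general complex canonical curve of genus $g$. By a \emph{surface through $C$} we mean an irreducible surface $S\subseteq\PP^{g-1}$ that contains $C$ and is smooth at a general point of $C$. Birational invariants of $S$ are those of a desingularization. In particular, $S$ is \emph{regular} if a desingularization has irregularity $0$.

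How small can the degree of $S$ be? The cone over $C$ with vertex at a point of $C$ has degree $2g-3$. Such a surface is built out of $C$ and maps rationally onto it. The question has content for surfaces with no such map, and first of all for regular surfaces. We show that, as $g$ grows, the answer depends on whether $S$ is of general type.

\begin{trm}\label{T1}
Let $g\geq 64$ and let $C\subseteq \PP^{g-1}$ be a very general canonical curve. Let $S$ be a surface through $C$ that is not of general type and has no dominant rational map to $C$. Then
\[ \deg S\geq \frac{(g-4)(g-63)}{240}. \]
If $S$ is rational, then $\deg S\geq (g-3)(g-21)/108$. Conversely, $C$ lies on a smooth rational surface of degree at most $6(g+3)^2$.
\end{trm}

For surfaces of general type no bound of the form $g^{1+c}$ with $c>0$ holds, even if we ask for smoothness and simple connectedness.

\begin{trm}\label{T2}
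Fix $\varepsilon>0$. For $g$ large enough, a general canonical curve of genus $g$ lies on a smooth, simply connected surface of general type $S\subseteq\PP^{g-1}$ with
\[ \deg S\leq g\cdot\exp\left((\sqrt2+\varepsilon)\sqrt{\log g\,\log\log g}\right). \]
\end{trm}

Let $d_{\mathrm{rat}}(g)$ and $d_{\mathrm{reg}}(g)$ be the least degrees of a rational and of a regular surface through $C$. Every nondegenerate surface in $\PP^{g-1}$ has degree at least $g-2$, so the two theorems give
\[ \lim_{g\to\infty}\frac{\log d_{\mathrm{rat}}(g)}{\log g}=2,\qquad \lim_{g\to\infty}\frac{\log d_{\mathrm{reg}}(g)}{\log g}=1 . \]
We do not decide whether $d_{\mathrm{reg}}(g)/g$ is bounded, and we have not optimized the constants in Theorem \ref{T1}. Our lower bounds do not cover surfaces that are singular along $C$.

The problem of finding the surfaces of low degree that contain a general canonical curve goes back to Ciliberto and Harris \cite{CH}. The earlier lower bounds known to us are linear in $g$. A related problem, tied to the uniruledness of $\mathcal{M}_g$, asks on which surfaces a general curve can move in a linear system; see \cite{CC} and \cite{Ser}. Here the curve is not required to move, and its self-intersection is typically very negative.

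The proof of Theorem \ref{T1} compares two estimates for the intersection of the canonical class of the surface with the hyperplane class. The lower estimate comes from the tangent space bound of Arbarello and Cornalba \cite{AC}, which controls the image in $\mathcal{M}_g$ of a family of curves on a surface. For rational surfaces we apply it to an intermediate step of the adjunction process. The upper estimate comes from filtering a kernel bundle along the fibres of a rational or elliptic fibration. Summing nef classes along a Harder--Narasimhan filtration is an idea of Xiao \cite{Xiao}, and discriminants of kernel bundles on fibred surfaces were used by Moriwaki \cite{Mor}.

For Theorem \ref{T2} we use the classical device of passing a complete intersection through a curve in $\PP^r$, and we let $r$ grow with $g$. The degrees of the equations are controlled by the maximal rank theorem, proved by Ballico and Ellia \cite{BE} for nonspecial curves and by Larson \cite{Lar} in general.

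\section{General approach}

Until the end of Section 3 we assume that $g\geq 64$ and that $[C]\in\mathcal{M}_g$ lies on no proper closed subset defined over $\mathbb{Q}$. This has three consequences. Every field of definition of $C$ has transcendence degree at least $3g-3$ over $\mathbb{Q}$. The Jacobian of $C$ is simple. Finally, by the Brill--Noether theorem \cite{GH}, every line bundle on $C$ satisfies $h^0\cdot h^1\leq g$.

Given a surface $S$ through $C$, we take any desingularization $\varphi\colon X\to S$. We write $K$ for the canonical class of $X$ and $A$ for the pullback of the hyperplane class. The strict transform of $C$ is isomorphic to $C$ and we denote it by the same letter. Thus
\[ A^2=\deg S,\qquad A\cdot C=2g-2 . \]
We often identify a divisor class with its pullback under a birational morphism. The Hodge index theorem will be used in the following form: if $F$ is nef and $Z$ is a real class with $Z^2\geq0$ and $Z\cdot F>0$, then $Z\cdot B\geq 0$ for every nef class $B$.

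The first proposition says that the moduli of $C$ come either from the surface or from moving the curve inside it.

\begin{prop}\label{count}
Let $Y$ be a smooth projective surface defined over an algebraically closed subfield of $\mathbb{C}$ of transcendence degree $u$. Let $C_Y\subseteq Y$ be an integral complex curve with normalization $C$. Then
\[ 3g-3\leq u+\max\left\{g,\ g-1-K_Y\cdot C_Y\right\}. \]
\end{prop}
\begin{proof}
Let $V$ be the closure of the point $[C_Y]$ in the Hilbert scheme of $Y$, taken over the given subfield. Then $C$ is defined over a field of transcendence degree $u+\dim V$, and a general point of $V$ is an integral curve of geometric genus $g$. Let $\nu\colon\Gamma\to Y$ be the normalization of such a curve, and let $\overline{N}_\nu$ be the quotient of $\nu^*T_Y/T_\Gamma$ by its torsion. By \cite{AC}, see also \cite[Chapter XXI]{ACG}, the tangent space of $V$ at a general point injects into $H^0(\Gamma,\overline{N}_\nu)$. The line bundle $\overline{N}_\nu$ has degree at most $2g-2-K_Y\cdot C_Y$. By Riemann--Roch, $h^0(\overline{N}_\nu)$ is at most the maximum in the statement.
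\end{proof}

Next we observe that a curve cutting out a moving divisor on $C$ has a large linear span.

\begin{lm}\label{span}
Let $F\neq C$ be an irreducible curve on $X$ with $h^0(C,F|_C)\geq m\geq 2$, and let $n$ be the dimension of the linear span of $\varphi(F)$. Then
\[ A\cdot F\geq n\geq g-\frac gm-1 . \]
\end{lm}
\begin{proof}
A hyperplane containing $\varphi(F)$ cuts on $C$ a canonical divisor containing $F|_C$. Hence $g-1-n\leq h^1(C,F|_C)\leq g/m$. An irreducible curve spanning $\PP^n$ has degree at least $n$.
\end{proof}

Suppose now that $f\colon X\to\PP^1$ is a fibration whose general fibre $F$ is connected of genus $0$ or $1$. Put $e=A\cdot F$ and let $n$ be the dimension of the span of $\varphi(F)$. The curve $C$ does not lie in a fibre, so $e\geq n\geq g/2-1$. We set
\begin{equation}\label{k}
k=\left\lceil\frac{2e}{n-1}\right\rceil\leq\frac{3e}{n-1},\qquad L=kA,\qquad N=L\cdot F=ke,
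\end{equation}
and define a vector bundle $\EE$ by the exact sequence
\[ 0\to\EE\to H^0(X,L)\otimes\OO_X\to L\to0 . \]

On the generic fibre $F_\eta$, which is a curve over $\mathbb{C}(\PP^1)$, refine the Harder--Narasimhan filtration of $\EE$ to a filtration with stable quotients. Extend it to a filtration $0=\EE_0\subset\cdots\subset\EE_s=\EE$ on $X$ whose quotients $Q_j=\EE_j/\EE_{j-1}$ are torsion-free. We write
\[ r_j=\mathrm{rk}\,Q_j,\qquad x_j=-c_1(Q_j),\qquad B_j=x_1+\cdots+x_j,\qquad \theta_j=\frac{x_j\cdot F}{r_jN}. \]
Since $\EE$ is a subbundle of a trivial bundle and $B_s=L$, we have $0\leq\theta_1\leq\cdots\leq\theta_s\leq1$. We put $\theta_{s+1}=1$. The Chern character is additive, so
\begin{equation}\label{ch}
\sum_{j=1}^s 2\,\ch_2(Q_j)=-L^2 .
\end{equation}
For any function $\Phi$ from $[0,1]$ to the real divisor classes, summation by parts gives
\begin{equation}\label{abel}
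\sum_{j=1}^s x_j\cdot\Phi(\theta_j)=L\cdot\Phi(1)-\sum_{j=1}^sB_j\cdot\big(\Phi(\theta_{j+1})-\Phi(\theta_j)\big).
\end{equation}

\begin{lm}\label{filt}
Let $J=\{j\mid 1\leq N\theta_j<2\}$. Then:

i) every $B_j$ is nef;

ii) $\sum_{j\in J}r_j\geq N/2$;

iii) if $F$ has genus $0$, then $r_j=1$ for all $j$, and if $F$ has genus $1$, then $r_j\geq2$ for all $j\in J$.
\end{lm}
\begin{proof}
The sheaf $(H^0(X,L)\otimes\OO_X)/\EE_j$ is torsion-free and globally generated. Its determinant $B_j$ is therefore generated by sections outside a finite set, which proves i).

Let $U\subseteq H^0(F_\eta,L)$ be the subspace spanned by $H^0(X,L)$, and put $h=\dim U$. A general fibre maps birationally onto a nondegenerate curve of degree $e$ in $\PP^n$. Castelnuovo's estimate for the Hilbert function of such a curve \cite[Chapter III, \S2]{ACGH} gives
\[ h\geq 1+\sum_{i=1}^k\min\{e,\ i(n-1)+1\}\geq 1+ke-\frac{e^2}{2(n-1)}\geq 1+\frac{3N}{4}. \]

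On $F_\eta$ the bundle $\EE$ is the direct sum of a trivial bundle and of $\EE'=\ker(U\otimes\OO\to L)$. The bundle $\EE'$ has rank $h-1$, degree $-N$ and no sections. Let $G$ be the Harder--Narasimhan quotient of $\EE'^\vee$ of least slope. It is globally generated, and it is not trivial because $H^0(\EE')=0$. Hence $\deg G>0$ and $h^0(G)>\mathrm{rk}\,G$.

In genus $0$ the generic fibre is a projective line by Tsen's theorem. Stable bundles on it have rank $1$, and the slope of $G$ is a positive integer. In genus $1$ we have $h^0(G)=\deg G$, so the slope of $G$ is greater than $1$. Thus the slope $N\theta_j$ is not an integer for $j\in J$. This proves iii).

In both cases the quotients with $N\theta_j\geq1$ have total rank $h-1$ and total degree $-N$ on $F$. With $R=\sum_{j\in J}r_j$ we get $N\geq R+2(h-1-R)$. Hence $R\geq 2(h-1)-N\geq N/2$.
\end{proof}

We end the section with the construction behind both upper bounds. It applies to any non-hyperelliptic curve of genus at least $6$.

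\begin{lm}\label{build}
Let $T$ be a smooth projective surface containing $C$. Let $G$ be a very ample divisor on $T$ with $H^1(T,G)=0$ and $(G-K_T)\cdot C\geq2g$. Then a blow-up of $T$ embeds in $\PP^{g-1}$ as a smooth surface of degree $G^2+G\cdot C+2g-2$ containing the canonical model of $C$.
\end{lm}
\begin{proof}
Choose a reduced divisor $\Sigma\in|(G-K_T)|_C|$ and let $\pi\colon X\to T$ be the blow-up at $\Sigma$. Let $\widetilde C$ be the strict transform of $C$, with equation $\sigma$, and put $A=\pi^*G+\widetilde C$. By adjunction $A|_{\widetilde C}=K_C$, so $A^2=G^2+G\cdot C+2g-2$. Since $H^1(X,\pi^*G)=0$, the restriction $H^0(X,A)\to H^0(C,K_C)$ is onto. The sections $\sigma\cdot\pi^*H^0(T,G)$ generate $A$ outside $\widetilde C$, so $A$ is globally generated.

We check that $A$ separates every subscheme $\zeta$ of length $2$. If $\zeta\subseteq\widetilde C$, this holds because $K_C$ is very ample. If $\zeta\cap\widetilde C$ has length $1$, some section in $\sigma\cdot\pi^*H^0(T,G)$ vanishes on $\zeta\cap\widetilde C$ but not on $\zeta$, and we conclude by global generation. Suppose that $\zeta$ is disjoint from $\widetilde C$. If $\pi$ embeds $\zeta$, we use that $G$ is very ample. Otherwise $\zeta$ lies on an exceptional curve, which is embedded because $A$ is globally generated and has degree $1$ on it.

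Hence $A$ is very ample, and $\widetilde C$ is embedded canonically in its span. Since $g-1\geq5$, a general projection to $\PP^{g-1}$ embeds $X$. It also maps the span of $\widetilde C$ isomorphically onto $\PP^{g-1}$.
\end{proof}

\section{Rational surfaces}

We use the adjunction process in the form of the minimal model program with scaling. We include the short proof in order to fix the notation.

\begin{lm}\label{scale}
Let $P$ be a nef divisor on a smooth rational surface $X_0$. There are contractions of $(-1)$-curves $X_0\to\cdots\to X_m$ and rational numbers $0=t_0\leq\cdots\leq t_{m+1}$ with the following properties. Write $f_i\colon X_0\to X_i$ for the composite, $P_i=f_{i*}P$ and $K_i=K_{X_i}$. Then:

i) $P_i+tK_i$ is nef for $t_i\leq t\leq t_{i+1}$;

ii) $P+tK_0-f_i^*(P_i+tK_i)$ is effective for $t\geq t_i$;

iii) $X_m$ is $\PP^2$ or a Hirzebruch surface, and $P_m+t_{m+1}K_m$ has degree $0$ on a line, respectively on a fibre of a ruling.
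\end{lm}
\begin{proof}
Suppose that $X_i$ has been constructed and that $P_i+t_iK_i$ is nef. Each $K_i$-negative extremal ray is generated by a curve $\Gamma$ which is a $(-1)$-curve, a fibre of a Hirzebruch surface, or a line in $\PP^2$, see \cite[Chapter 1]{KM}. Such rays exist because $K_i$ is not nef. The numbers $P_i\cdot\Gamma/(-K_i\cdot\Gamma)$ lie in $\frac16\mathbb{Z}$ and are at least $t_i$. Let $t_{i+1}$ be the least of them. Then i) follows from the cone theorem.

If the minimum is attained at a fibre or a line, we stop. Otherwise we contract a $(-1)$-curve $E$ that attains it. Then $P_i+tK_i$ is the pullback of $P_{i+1}+tK_{i+1}$ plus $(t-t_{i+1})E$. This gives ii) and shows that $P_{i+1}+t_{i+1}K_{i+1}$ is nef.
\end{proof}

Let $S$ be a rational surface through $C$. Apply the lemma to $A$ on $X$ and put $\tau=t_{m+1}$. By i) and ii), the class $A+\tau K$ is pseudo-effective. Let $F$ be the pullback of a general fibre or line from iii), let $e=A\cdot F$, and let $n$ be the dimension of the span of $\varphi(F)$. By Lemma \ref{span}, either $e=2\tau$ and $n\geq g/2-1$, or $e=3\tau$ and $n\geq 2g/3-1$. As $e\geq n$ and $g\geq 12$, in both cases
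\begin{equation}\label{tau}
\tau\geq\frac{2g-3}{9},\qquad \frac{e}{n-1}\leq\frac{9\tau}{2(g-3)} .
\end{equation}
We estimate $K\cdot A$ from both sides in terms of $\tau$.

\begin{prop}\label{below}
We have $K\cdot A\geq\tau(g-21)$.
\end{prop}
\begin{proof}
Contract $(-1)$-curves disjoint from $C$ for as long as possible, and call the result $X'$. The class $K_{X'}+C$ is effective, since $X'$ is rational and $g>0$, and it is positive on $C$. A curve on which it is negative would therefore be a $(-1)$-curve disjoint from $C$. So $K_{X'}+C$ is nef.

Apply Lemma \ref{scale} to this divisor, and stop at the first surface $Y=X'_i$ whose Picard number $\rho$ is at most $g-1$. Let $p\colon X\to Y$ be the contraction and put
\[ C_Y=p_*C,\qquad t=1+t_i,\qquad M=C_Y+tK_Y . \]
Then $M$ is nef and $C+tK-p^*M$ is effective. Moreover, either $\rho=g-1$, or $i=0$ and $t=1$.

The surface $Y$ is obtained from $\PP^2$ or from a Hirzebruch surface by at most $\rho-1$ blow-ups. It is therefore defined over a field of transcendence degree at most $2\rho-2$. Since $2\rho-2+g<3g-3$, Proposition \ref{count} forces
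\[ -K_Y\cdot C_Y\geq 2g-2\rho . \]
Using $K_Y^2=10-\rho$, we obtain in both cases
\[ -K_Y\cdot M\geq 2g-2\rho+t(\rho-10)\geq t(g-11). \]
Now $A$ and $p^*M$ are nef, while $C+tK-p^*M$ and $A+\tau K$ are pseudo-effective. Hence
\[ 2g-2+t\,K\cdot A\ \geq\ A\cdot p^*M\ \geq\ -\tau\,K_Y\cdot M\ \geq\ \tau t(g-11). \]
We divide by $t\geq1$ and use $2g-2\leq10\tau$, which follows from \eqref{tau}.
\end{proof}

\begin{prop}\label{above}
We have $K\cdot A\leq 108\,\tau A^2/(g-3)$.
\end{prop}
\begin{proof}
If $F$ is the pullback of a line, we blow up a general point of $X$ and use the pencil of lines through its image. This changes none of the numbers $K\cdot A$, $A^2$, $e$ and $n$. So we may assume that $F$ is the general fibre of a fibration $f\colon X\to\PP^1$ of genus $0$, and we use the notation of Section 1.

Since $-K\cdot F=2$, the multiplicities of the $(-1)$-curves in a reducible fibre add up to at least $2$. One of these curves therefore has degree at most $N/2$ with respect to the nef class $L$. Contracting it and repeating, we reach a Hirzebruch surface. If $E_i$ are the total transforms of the contracted curves, then
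\[ L=L_0-\sum_ia_iE_i,\qquad 0\leq a_i\leq N/2, \]
where $L_0$ is nef on the Hirzebruch surface. The anticanonical class of that surface is effective, so $K\cdot L\leq\sum a_i$. We claim that
\begin{equation}\label{claim}
\sum_i a_i\leq 8L^2 .
\end{equation}
This gives $K\cdot A\leq 8kA^2$, and the proposition then follows from \eqref{k} and \eqref{tau}.

For $\theta\in[0,1]$ put $I=I(\theta)=\{i\mid 2\theta a_i\leq1\}$ and
\[ L_I=L_0-\sum_{i\notin I}a_iE_i,\qquad Z_I=2L_I-\frac{L_I^2}{N}F,\qquad \Phi(\theta)=\theta Z_I-\sum_{i\in I}E_i . \]
Consider an integral class $x=x'-\sum b_iE_i$ with $x\cdot F=\theta N$, where $x'$ comes from the Hirzebruch surface. The class $x'-\theta L_0$ is a multiple of $F$, so $x'^2=2\theta\, x'\cdot L_0-\theta^2L_0^2$. For $i\in I$ we use $b_i^2\geq b_i$, which holds because $b_i$ is an integer. For $i\notin I$ we use $b_i^2\geq2\theta a_ib_i-\theta^2a_i^2$. Together these give
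\[ x^2\leq 2\theta\,x\cdot L_I-\theta^2L_I^2-\sum_{i\in I}b_i=x\cdot\Phi(\theta). \]
Each $Q_j$ is torsion-free of rank $1$, so $2\,\ch_2(Q_j)\leq x_j^2$. By \eqref{ch},
\begin{equation}\label{sum}
-L^2\leq\sum_j x_j\cdot\Phi(\theta_j).
\end{equation}

The function $\Phi$ is piecewise affine and left-continuous. Where $I$ is constant its derivative is $Z_I$. We have $Z_I^2=0$ and $Z_I\cdot F=2N$, so $Z_I$ is non-negative on nef classes. An index $i$ with $a_i>0$ leaves $I$ just after $\theta=1/(2a_i)$, and it contributes to $\Phi$ the jump
\[ \frac1{2a_i}\left(-2a_iE_i+\frac{a_i^2}{N}F\right)+E_i=\frac{a_i}{2N}F . \]

By Lemma \ref{filt}, at least $N/2$ of the numbers $\theta_j$ equal $1/N$. Since $1/N\leq 1/(2a_i)<1$, there is an index $j$ with $\theta_j\leq1/(2a_i)<\theta_{j+1}$, and it satisfies $B_j\cdot F\geq N/2$. All the $B_j$ are nef, so
\[ \sum_jB_j\cdot\big(\Phi(\theta_{j+1})-\Phi(\theta_j)\big)\geq\sum_i\frac{a_i}{2N}\cdot\frac N2=\frac14\sum_ia_i . \]
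Finally $I(1)=\{i\mid a_i=0\}$, which gives $L\cdot\Phi(1)=L^2$. From \eqref{abel} and \eqref{sum} we get $-L^2\leq L^2-\frac14\sum a_i$. This is \eqref{claim}.
\end{proof}

The order of growth obtained by comparing the two propositions is attained.

\begin{prop}\label{example}
The canonical curve $C$ lies on a smooth rational surface of degree at most $6(g+3)^2$.
\end{prop}
\begin{proof}
Embed $C$ in $\PP^3$ with degree $d=g+3$ and project it to a plane curve with $\delta=\binom{d-1}{2}-g$ nodes. Let $T$ be the blow-up of the plane at the nodes, with line class $H$ and exceptional divisor $E$, and take $G=2dH-E$. The nodes impose independent conditions on curves of degree $d-3$, so their ideal sheaf is $(d-2)$-regular. Hence $G$ is very ample and $H^1(T,G)=0$. Also
\[ (G-K_T)\cdot C=(2d+3)d-4\delta=9d-4+4g\geq 2g. \]
Lemma \ref{build} gives a smooth rational surface of degree $6d^2-3\delta+2g-2\leq6d^2$.
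\end{proof}

\section{Elliptic surfaces}

Assume that $X$ has Kodaira dimension $1$ and that the base of its elliptic fibration $f$ is $\PP^1$. Let $Y$ be the minimal model, $l$ the number of its multiple fibres, and $\chi=\chi(\OO_X)$. We refer to \cite{Fr} for the basic theory of these surfaces and of bundles on them. The number $\chi-l$ will now be estimated from both sides.

\begin{prop}\label{chi}
We have $\chi-l\geq(g-63)/5$.
\end{prop}
\begin{proof}
The map $f|_C$ has degree $\delta\geq g/2+1$. Each multiple fibre contributes at least $\delta/2$ to its ramification. By Riemann--Hurwitz, $l\delta/2\leq2g-2+2\delta<6\delta$, so $l\leq11$.

The Jacobian fibration of $Y$ has a Weierstrass equation given by binary forms of degrees $4\chi$ and $6\chi$. Let $\Bbbk\subseteq\mathbb{C}$ be the algebraic closure of the field generated by their $10\chi+2$ coefficients and by the $l$ points under the multiple fibres. The open set $U\subseteq\PP^1$ over which $Y$ is smooth is defined over $\Bbbk$, and so is the Jacobian $\mathcal{J}\to U$.

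Since $Y$ is projective, the $\mathcal{J}$-torsor $Y|_U$ has finite order $m$. It therefore comes from a class in $H^1_{\text{\'et}}(U,\mathcal{J}[m])$, and this group is the same over $\Bbbk$ and over $\mathbb{C}$. Thus $Y|_U$, and with it the minimal model $Y$, is defined over $\Bbbk$. As $K_Y$ is nef, Proposition \ref{count} gives $3g-3\leq10\chi+13+g$. Hence $\chi\geq(g-8)/5$.
\end{proof}

For a torsion-free sheaf $Q$ of rank $r$ we write $\Delta(Q)=c_1(Q)^2-2r\,\ch_2(Q)$. This number is unchanged by twisting with a line bundle, and it does not increase when $Q$ is replaced by its double dual.

\begin{lm}\label{disc}
Let $Q$ be a torsion-free sheaf of rank $r\geq2$ on $X$ that is stable on the generic fibre. Then $\Delta(Q)\geq r^2(\chi-l)/2$.
\end{lm}
\begin{proof}
We first reduce to the minimal model. Let $\pi\colon X\to X'$ contract a $(-1)$-curve $E$. After twisting by a multiple of $E$, we may assume that $b=-c_1(Q)\cdot E$ satisfies $0\leq b<r$. For $Q'=(\pi_*Q)^{\vee\vee}$ we have $\chi(Q)\leq\chi(\pi_*Q)\leq\chi(Q')$. By Riemann--Roch this says $\ch_2(Q)+b/2\leq\ch_2(Q')$, and so
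\[ \Delta(Q)\geq\Delta(Q')+b(r-b)\geq\Delta(Q') . \]
The restriction to the generic fibre has not changed. We may therefore assume that $X=Y$ and that $Q$ is locally free.

By stability, the endomorphisms of $Q|_{F_\eta}$ form a division algebra over $\mathbb{C}(\PP^1)$, say of dimension $\sigma$. By Tsen's theorem it is a field. Its tensor product with the function field of $F_\eta$ is again a field, because $F_\eta$ is geometrically integral. This field acts on the generic stalk of $Q$, so $\sigma\leq r$.

A global endomorphism of $Q$ that vanishes on a fibre has determinant zero, and hence is zero. So $f_*\mathcal{E}nd\,Q$ is a sum of $\sigma$ line bundles of degree at most $0$. By the canonical bundle formula, $(\chi-2+l)F-K_Y$ is effective. Using Riemann--Roch and Serre duality we find
\[ r^2\chi-\Delta(Q)\leq h^0(\mathcal{E}nd\,Q)+h^0(\mathcal{E}nd\,Q\otimes K_Y)\leq r+r(\chi-1+l). \]
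Hence $\Delta(Q)\geq r(r-1)\chi-rl\geq r^2(\chi-l)/2$.
\end{proof}

\begin{prop}\label{ell}
We have $A^2\geq(g-4)(\chi-l)/48$.
\end{prop}
\begin{proof}
We use the filtration of Section 1 and the class $Z=2L-(L^2/N)F$. It satisfies $Z^2=0$ and $Z\cdot F>0$, so it is non-negative on every $B_j$.

The class $x_j-r_j\theta_jL$ is orthogonal to $F$, so its square is at most $0$ by the Hodge index theorem. This says that $x_j^2/r_j\leq\theta_j\,x_j\cdot Z$. Applying \eqref{abel} to $\Phi(\theta)=\theta Z$, we get $\sum x_j^2/r_j\leq L\cdot Z=L^2$. Together with \eqref{ch} this gives
\[ \sum_j\frac{\Delta(Q_j)}{r_j}\leq2L^2 . \]
All the terms are non-negative: this is clear in rank $1$, and in higher rank it follows from Proposition \ref{chi} and Lemma \ref{disc}. By Lemmas \ref{filt} and \ref{disc}, the terms with $j\in J$ add up to at least $N(\chi-l)/4$. Hence $ke(\chi-l)\leq8k^2A^2$, and \eqref{k} gives
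\[ A^2\geq\frac{(n-1)(\chi-l)}{24}. \]
It remains to recall that $n\geq g/2-1$.
\end{proof}

We can now go through the classification of surfaces.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}:} The existence statement is Proposition \ref{example}. For the lower bounds, note first that $X$ has no fibration in curves of genus $0$ or $1$ over a base of positive genus. Indeed, $C$ would dominate the base. Since the Jacobian of $C$ is simple, the base would then be isomorphic to $C$, contrary to the hypothesis.

\textbf{Case 1:} $\kappa(X)=-\infty$. By the observation just made, $X$ is rational. Propositions \ref{below} and \ref{above} give $\tau(g-21)\leq108\,\tau A^2/(g-3)$. Thus $A^2\geq(g-3)(g-21)/108$, which implies both bounds.

\textbf{Case 2:} $\kappa(X)=0$. The curve $C$ is not contracted in the minimal model $Y$. The surface $Y$ is not bielliptic, by the same observation, and it is not abelian, because the Jacobian of $C$ is simple. So $Y$ is a projective K3 surface or an Enriques surface, and it is defined over a field of transcendence degree at most $19$. Proposition \ref{count} gives $g\leq11$, so this case does not occur.

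\textbf{Case 3:} $\kappa(X)=1$. The base of the elliptic fibration is $\PP^1$. Propositions \ref{chi} and \ref{ell} give $A^2\geq(g-4)(g-63)/240$. \hfill$\square$

\section{Surfaces of general type}

In this section $C$ is a general curve of genus $g\geq 6$. We need the following case of the maximal rank theorem \cite{BE}, \cite{Lar}. If $r\geq3$ and $C\subseteq\PP^r$ is embedded by a general line bundle of degree $g+r$, then each restriction map $H^0(\OO_{\PP^r}(m))\to H^0(\OO_C(m))$ is injective or surjective.

\begin{prop}\label{ci}
Let $r\geq3$ and put $x=\big(r!\,(g+r)\big)^{1/(r-1)}$. The canonical model of $C$ lies on a smooth, simply connected surface of degree at most $(x+3)^r$. If $x\geq4$, this surface is of general type.
\end{prop}
\begin{proof}
Embed $C$ in $\PP^r$ as above, with degree $d=g+r$, and put $m=\lceil x\rceil\geq2$. Then
\[ \binom{m+r}{r}\geq\frac{m^r}{r!}\geq md\geq h^0(\OO_C(m)), \]
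so $H^1(\mathcal{I}_C(m))=0$ by maximal rank. The embedding is nonspecial, so $H^2(\mathcal{I}_C(m-1))=H^1(\OO_C(m-1))=0$ as well. Hence $\mathcal{I}_C$ is $k$-regular for $k=m+1$. In particular $\mathcal{I}_C(k)$ is globally generated and $H^1(\mathcal{I}_C(k+1))=0$.

Let $T$ be the intersection of $r-2$ general hypersurfaces of degree $k$ containing $C$. It is a smooth surface away from $C$, by Bertini's theorem. The differentials of the equations along $C$ are $r-2$ general members of a space of sections generating $N^\vee_{C/\PP^r}(k)$. This bundle has rank $r-1$, so they become dependent only in codimension $2$, that is, nowhere on $C$. Thus $T$ is a smooth complete intersection. It is simply connected by the Lefschetz theorem. Its canonical bundle $\OO_T((r-2)k-r-1)$ is ample when $k\geq5$.

Let $H$ be the hyperplane class of $T$ and take $G=(k+1)H-C$. This divisor is very ample, because $kH-C$ is globally generated. The restriction $H^0(\OO_T(k+1))\to H^0(\OO_C(k+1))$ is onto and $H^1(\OO_T(k+1))=0$, so $H^1(T,G)=0$. By adjunction,
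\[ (G-K_T)\cdot C=(k+1)d-(2g-2)\geq2g . \]
Lemma \ref{build} now embeds a blow-up of $T$ in $\PP^{g-1}$, through the canonical curve, with degree
\[ (k+1)\,G\cdot H+2g-2=(k+1)^2k^{r-2}-(k+1)d+2g-2\leq(k+1)^r . \]
Since $k+1\leq x+3$, the proposition follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}:} In Proposition \ref{ci} we have $x\geq(r!)^{1/r}\geq r/3$, so $(x+3)^r\leq x^r\exp(9)$. The surface $S$ constructed there satisfies
\[ \log\deg S\leq9+\frac{r}{r-1}\big(\log(g+r)+r\log r\big). \]
Take $r=\big\lceil\sqrt{2\log g/\log\log g}\,\big\rceil$. For large $g$ we have $r\geq3$ and $x\geq4$, so $S$ is of general type. Both $(\log g)/r$ and $r\log r$ are asymptotic to $\sqrt{\frac12\log g\,\log\log g}$. Therefore
\[ \log\deg S\leq\log g+\big(\sqrt2+o(1)\big)\sqrt{\log g\,\log\log g}, \]
as required. \hfill$\square$

\begin{thebibliography}{ACGH85}

\bibitem[AC81]{AC} E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

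\bibitem[ACG11]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[BE87]{BE} E.~Ballico and Ph.~Ellia, \emph{The maximal rank conjecture for nonspecial curves in $\PP^n$}, Math. Z. 196 (1987), 355--367.

\bibitem[CC11]{CC} A.~Castorena and C.~Ciliberto, \emph{On a theorem of Castelnuovo and applications to moduli}, Kyoto J. Math. 51 (2011), 633--645.

\bibitem[CH99]{CH} C.~Ciliberto and J.~Harris, \emph{Surfaces of low degree containing a general canonical curve}, Comm. Algebra 27 (1999), 1127--1140.

\bibitem[Fri98]{Fr} R.~Friedman, \emph{Algebraic surfaces and holomorphic vector bundles}, Springer, 1998.

\bibitem[GH80]{GH} P.~Griffiths and J.~Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. 47 (1980), 233--272.

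\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lar17]{Lar} E.~Larson, \emph{The maximal rank conjecture}, arXiv:1711.04906.

\bibitem[Mor96]{Mor} A.~Moriwaki, \emph{A sharp slope inequality for general stable fibrations of curves}, J. Reine Angew. Math. 480 (1996), 177--195.

\bibitem[Ser15]{Ser} E.~Sernesi, \emph{General curves on algebraic surfaces}, J. Reine Angew. Math. 700 (2015).

\bibitem[Xia87]{Xiao} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}

\end{document}
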